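\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\l}{\langle}
\renewcommand{\r}{\rangle}

\title{Boundary torsion of saddle surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a four vertex theorem for curves which bound immersed disks of nonpositive curvature in Euclidean $3$-space. The disk may have finitely many conical points of saddle type. If the curve is not planar, and its principal normal never equals the outward conormal of the disk, then its torsion has at least $4$ sign changes. Ghomi's theorem on star-shaped locally convex curves is the case where the disk is a cone. In general the curve need not be star-shaped, and may be knotted. The result follows from a sharp inequality for surfaces of any genus, which also takes into account the branching of the Gauss map.
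\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Sedykh \cite{sedykh}, a simple closed space curve with nonvanishing curvature has at least $4$ points of zero torsion if it lies on the boundary of its convex hull. Ghomi has relaxed the convexity assumption in two ways. In \cite{ghomi:caps} the curve is asked to bound a locally convex disk. In \cite{ghomi:torsion}, which builds on work of Thorbergsson and Umehara \cite{tu}, it is asked to be star-shaped and locally convex with respect to an interior point of its convex hull. Here we show that the latter result is the conical case of a theorem about arbitrary disks of nonpositive curvature, in which no star-shaped hypothesis appears.

By a \emph{saddle surface} we mean a compact connected oriented surface $M$ with nonempty boundary, together with a continuous map $f\colon M\to\R^3$ which is a $\C^3$ immersion with Gauss curvature $K\leq 0$ away from finitely many interior points $o_1,\dots,o_q$, where $q\geq0$. Near each of these \emph{cone points} we require that, in suitable polar coordinates,
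$$
f(r,s)=f(o_j)+rX_j(s),
$$
where $X_j$, the \emph{link} of $o_j$, is a closed $\C^3$ immersed curve in the unit sphere $\S^2$ which lies in no closed hemisphere. The surface is \emph{immersed} if all its links are simple, that is, if $f$ is locally one-to-one. The boundary $\Gamma$ of $M$ is \emph{locally convex with respect to $M$} if each point $p\in\Gamma$ has a neighborhood in $M$ which lies on one side of a plane through $p$ that is not tangent to $M$ at $p$. When $\Gamma$ has nonvanishing curvature, this says only that its principal normal is nowhere equal to the outward conormal of $M$; see Section \ref{sec:notation}.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a closed $\C^3$ immersed curve in $\R^3$ which has nonvanishing curvature and does not lie in a plane. If $\Gamma$ bounds an immersed saddle disk with respect to which it is locally convex, then its torsion changes sign at least $4$ times.
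\end{thm}

Taking the disk to be a cone over $\Gamma$ gives the main theorem of \cite{ghomi:torsion}; see Note \ref{note:cone}. The hypothesis of local convexity also holds whenever $\Gamma$ has positive geodesic curvature in the disk. So the theorem applies to the edge of a smoothly bent sheet of paper with positively curved outline, and to geodesic circles on complete simply connected smooth surfaces with $K\leq0$, unless these curves are planar. It may be regarded as the counterpart for $K\leq 0$ of the theorem in \cite{ghomi:caps}, which concerns $K\geq0$.

In fact we prove more. Let $\V$ be the total number of sign changes of the torsion of $\Gamma$, and $\I_j$ be the number of sign changes of the geodesic curvature of $X_j$. A smooth interior point $p$ of $M$ is a \emph{branch point} of order $b(p)\geq1$ of the Gauss map $\nu$ if $p$ is isolated in $\nu^{-1}(\nu(p))$ and the local degree of $\nu$ at $p$ is $-b(p)-1$. Let $\B$ be the sum of the orders of all branch points. A priori any of these numbers might be infinite.

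\begin{thm}\label{thm:count}
Let $M$ be a saddle surface whose boundary has nonvanishing curvature, has no planar component, and is locally convex with respect to $M$. Then
\begin{equation}\label{eq:main}
\V\;\geq\;4\chi(M)+2\B+\sum_{j=1}^q(\I_j-4).
\end{equation}
\end{thm}

When the links are simple, Segre's theorem \cite{segre} gives $\I_j\geq4$, and Theorem \ref{thm:main} follows. For a minimal disk, $\B$ is the number of interior umbilics counted with multiplicity, so \eqref{eq:main} bounds that number by $(\V-4)/2$.

The proof runs as follows. The local convexity of $\Gamma$ lets us rotate the tangent planes of $M$ along $\Gamma$ into the osculating planes through an angle less than $\pi$. This extends $\nu$ over a collar to a map $G$ whose Jacobian is still nonpositive, and which traces the binormal of $\Gamma$ on the new boundary. We then compute the Euler characteristic in two ways: from a height function, and from the longitude of $G$. The sum of the two results is \eqref{eq:main}. The difficulty is that $M$ may have flat or planar regions, as cones do, so the longitude can be very degenerate. We therefore cut the surface along regular levels of the longitude and estimate each piece separately, by a mountain pass argument for height functions.

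Counting boundary extrema of a function which has no interior extrema is in the spirit of Morse \cite{morse}, and the way we pair maxima with mountain passes is the ``elder rule'' of persistence theory \cite{eh}. The use of Segre's theorem on the radial projection of a curve comes from \cite{segre,tu,ghomi:torsion}. Among other related results, R{\o}gen \cite{rogen} showed that the boundary of a flat surface has at least $2|\chi|$ points of zero curvature or torsion, and Romero Fuster and Sedykh \cite{rs} estimated the number of such points in terms of the convex hull. For minimal disks the Hopf differential shows that the \emph{geodesic} torsion of the boundary vanishes identically or changes sign at least $4$ times; see for instance \cite{bueno}.

Inequality \eqref{eq:main} is sharp. The curve $(\cos t,\sin t,\cos nt)$, $n\geq2$, has $\V=2n$. It bounds the graph of $\operatorname{Re}z^n$, for which $\B=n-2$, and also the cone from the origin, for which $\I_1=2n$. Equality holds in both cases. Local convexity cannot be omitted from Theorem \ref{thm:main}, since there are embedded flat disks with $\V=2$ \cite[Sec.~1]{ghomi:caps}. Nor can we allow links which are not simple: consider a cone over the spherical curve with $\V=2$ in \cite[Fig.~2(c)]{ghomi:torsion}.

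\begin{note}\label{note:cone}
In \cite[Thm.~1.1]{ghomi:torsion} it is assumed that there is a point $o$ interior to the convex hull of the simple curve $\Gamma$ with two properties: each ray from $o$ meets $\Gamma$ at most once, and at each $p\in\Gamma$ there is a plane $H\not\ni o$ which supports $\Gamma$ locally, with $o$ on the same side as the curve. The tangent line at $p$ lies in $H$, and so misses $o$. Hence the cone over $\Gamma$ from $o$ is a flat $\C^3$ immersed surface away from $o$. Its link is simple and lies in no closed hemisphere. Near $p$ the cone lies on one side of $H$, and $H$ is not tangent to it because $o\notin H$. Finally $\Gamma$ is not planar. So Theorem \ref{thm:main} applies.
\end{note}

\begin{note}\label{note:knot}
Star-shaped curves are unknotted, whereas Theorem \ref{thm:main} covers some knots. For $|z|\leq2$ set
$$
f(z):=\Big((1+\delta\operatorname{Im}z^2)\big(\bar z-z^3/3\big),\ \operatorname{Re}z^2\Big)\in\mathbf{C}\times\R.
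$$
When $\delta=0$ this is Enneper's surface, with metric $(1+|z|^2)^2|dz|^2$. So $K<0$ and the boundary has positive geodesic curvature. Both properties persist for small $\delta>0$. On the boundary $z=2e^{it}$, the factor $a(t):=\bar z-z^3/3$ winds three times about $0$, and $a(t+\pi)=-a(t)$. Further $|a|^2=(100-96\cos4t)/9$ is a positive function of the height $4\cos2t$. Hence the distance $(1+4\delta\sin2t)|a|$ to the vertical axis and the height together trace a simple closed curve twice. It follows that $\Gamma$ is an embedded curve of type $(3,2)$ on a torus of revolution, that is, a trefoil.
\end{note}

\section{Basic Notation and Terminology}\label{sec:notation}

From now on $M$ is as in Theorem \ref{thm:count}, and we identify $\Gamma$ with $\partial M$. Let $\eta$ be the inward unit conormal along $\Gamma$, and orient $\Gamma$ so that $\nu=T\times\eta$. Here $(T,N,B)$ is the Frenet frame of $\Gamma$. The curvature, torsion and arclength of $\Gamma$ are denoted by $\kappa$, $\tau$ and $t$. For $w\in\R^3$, let $h_w:=\l f,w\r$ be the corresponding height function.

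If a plane which is not tangent to $M$ supports it locally at $p\in\Gamma$, then its normal $w$ on the side of $M$ satisfies $\l w,\eta\r>0$ and $\l w,N\r\geq0$ at $p$. So $N\neq-\eta$. Conversely, if $N\neq-\eta$ at $p$, then $w:=N+\eta$ has positive product with both $N$ and $\eta$, so $h_w$ has a local minimum at $p$. Thus local convexity means that there is a $\C^1$ function $\theta\colon\Gamma\to(-\pi,\pi)$ with
\begin{equation}\label{eq:theta}
\nu=\cos\theta\,B+\sin\theta\,N,\qquad \eta=\cos\theta\,N-\sin\theta\,B.
\end{equation}

After a dilation, the polar coordinates about the cone points are defined for $r\leq2$, on disjoint disks in the interior of $M$. We parametrize each link by arclength, in the direction for which $\nu=X_j\times X_j'$. Let $M_0$ be obtained from $M$ by deleting the tips $\{r<1\}$, and let $C_j:=\{r=1\}$ be the new boundary circles. Note that $s$ runs along $C_j$ \emph{against} the boundary orientation of $M_0$.

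The number of \emph{sign changes} of a continuous function $k\not\equiv0$ on a circle is the supremum of the lengths of cyclically ordered sequences of points at which $k$ is alternately positive and negative, or $0$ if there is no such sequence. When this number is finite we may choose that many zeros of $k$, called \emph{switch points}, such that on the arcs between them $k$ is alternately nonnegative and nonpositive, and on no arc identically zero.

\section{The Gauss Map and Height Functions}

Let $\Sigma$ be obtained from $M_0$ by attaching the \emph{collar} $\Gamma\times[0,1]$ along the \emph{seam} $\Gamma\times\{1\}=\Gamma$. Let $\Pi\colon\Sigma\to M_0$ be the map which collapses each segment $\{t\}\times[0,1]$ to its point on the seam. We call $\Gamma\times\{0\}$ the \emph{outer boundary} of $\Sigma$, and $\bigcup C_j$ the \emph{inner boundary}. Define $G\colon\Sigma\to\S^2$ by $G:=\nu$ on $M_0$, and
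$$
G(t,\lambda):=\cos(\lambda\theta)\,B+\sin(\lambda\theta)\,N
$$
on the collar. Then $G$ is continuous, $\C^2$ on $M_0$, and $\C^1$ on the collar.

\begin{lem}\label{lem:jacobian}
The Jacobian of $G$ is nonpositive. On the collar it vanishes only where $\lambda\theta=0$.
\end{lem}
\begin{proof}
On $M_0$ the Jacobian is $K$. On the collar $(t,\lambda)$ are positively oriented coordinates. With $D:=\cos(\lambda\theta)N-\sin(\lambda\theta)B$, the Frenet equations give
\begin{equation}\label{eq:dG}
G_t=-\kappa\sin(\lambda\theta)\,T+(\lambda\theta'-\tau)\,D,\qquad G_\lambda=\theta D.
\end{equation}
Since $T\times D=G$, the Jacobian is $-\kappa\,\theta\sin(\lambda\theta)$. It remains to recall that $|\theta|<\pi$.
\end{proof}

The two kinds of boundary admit a common description. Let $Y:=T$ on the outer boundary and $Y:=X_j$ on $C_j$. We parametrize $\partial\Sigma$ by the arclength $s$ of the spherical curve $Y$, and let $k:=\det(Y,Y',Y'')$ be its geodesic curvature. Then
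\begin{equation}\label{eq:dual}
G=Y\times Y',\qquad G'=-kY'\qquad\text{on }\partial\Sigma.
\end{equation}
On the outer boundary $k=\tau/\kappa$. By our hypotheses, $k$ does not vanish identically on any component of $\partial\Sigma$.

A direction $w\in\S^2$ is \emph{generic} if $\pm w$ are regular values of $\nu|_{M_0}$, and are not values of $G$ on $\partial\Sigma$ or on the seam. Almost every direction is generic, by Sard's theorem. For such $w$ the zeros of $\l Y,w\r$ are simple by \eqref{eq:dual}, and so are finite in number. By a \emph{critical point} of a function on $M$ we mean a cone point, an interior point where its differential vanishes, or a critical point of its restriction to $\Gamma$. A \emph{pass} is a critical point which is neither a cone point nor a local extremum on $M$.

\begin{lem}\label{lem:height}
Let $w$ be generic. Then $h_w$ has finitely many critical points, and $\Pi$ maps $G^{-1}(\{\pm w\})$ bijectively onto the set of passes of $h_w$. If $m$ is the number of passes, and $i_0$, $i_j$ are the numbers of zeros of $\l Y,w\r$ on the outer boundary and on $C_j$, then
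\begin{equation}\label{eq:height}
2\chi(M)=i_0-2m+\sum_{j=1}^q(2-i_j).
\end{equation}
\end{lem}
\begin{proof}
The smooth interior critical points are those where $\nu=\pm w$. They lie outside the cones, and are nondegenerate saddles because $K<0$ there. At a critical point on $\Gamma$ we may write $w=\cos\psi\,B+\sin\psi\,N$. By \eqref{eq:theta},
$$
\l w,N\r=\sin\psi,\qquad \l w,\eta\r=\sin(\psi-\theta).
$$
Neither vanishes, since $w$ is generic. The point is a local extremum on $M$ exactly when these numbers have the same sign. They have opposite signs exactly when $\psi\equiv\lambda\theta\pmod\pi$ for some $\lambda\in(0,1)$, which is then unique. This proves the first assertion.

Now follow the Euler characteristic of $\{h_w\geq c\}$ as $c$ decreases. It changes by $1$ at a local maximum, by $-1$ at an interior pass, and by $-1$ at a boundary pass which is a minimum of $h_w|_\Gamma$. At $o_j$ it changes by $1-i_j/2$, since $i_j/2\geq1$ sectors are joined there. The other critical points have no effect. Adding the corresponding count for $-w$, we find that each interior pass contributes $-2$ to $2\chi(M)$, and $o_j$ contributes $2-i_j$. Each of the $i_0$ boundary critical points contributes $-1$ if it is a pass and $1$ otherwise. This is \eqref{eq:height}.
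\end{proof}

\section{A Maximum Principle for Longitude}

In proving \eqref{eq:main} we may assume that $\V<\infty$, and we do so from now on. Fix switch points for $k$ on the outer boundary, and a finite set $P$ of branch points of $\nu$.

Given a generic direction $v$, choose positively oriented orthonormal coordinates with $v=(0,0,1)$. Every point of $\S^2\setminus\{\pm v\}$ is a positive multiple of a vector $(\cos\phi,\sin\phi,\zeta)$, and $(\phi,\zeta)$ are positively oriented coordinates on the sphere. We also write $\phi$, $\zeta$ for their compositions with $G$, and call $\phi$ the \emph{longitude}. By \eqref{eq:dual}, on $\partial\Sigma$,
\begin{equation}\label{eq:phi}
\phi'=\frac{\det(v,G,G')}{1-\l G,v\r^2}=\frac{kx}{1-\l G,v\r^2},\qquad\text{where }x:=\l Y,v\r.
\end{equation}
Switch points and zeros of $x$ will be called \emph{special points}. Let $Q$ be the finite set consisting of $P$ and the special points of the outer boundary.

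\begin{lem}\label{lem:v}
We may choose $v$ so that any two points of $Q$ with the same longitude have the same image under $G$.
\end{lem}
\begin{proof}
Suppose that two points of $Q$ have the same longitude but different images $d$, $\tilde d$. Then $d\neq\pm\tilde d$, and $v$ lies on the great circle through $d$ and $\tilde d$. It is enough to show that this circle belongs to a countable family which does not depend on $v$. This is clear if each of the two points is a switch point or lies in $P$. Otherwise we may assume that $d=B(t)$ with $\l T(t),v\r=0$. Then the circle is orthogonal to $T(t)$.

If $\tilde d$ is the image of a switch point or of a point of $P$, then $t$ is a zero of $\l T,\tilde d\,\r$, which is simple because $\tilde d\neq\pm B(t)$. If instead $\tilde d=B(\tilde t)$ with $\l T(\tilde t),v\r=0$, then $T(t)=\pm T(\tilde t)$ while $N(t)\neq\pm N(\tilde t)$. So $(t,\tilde t)$ is a transversal, and hence isolated, intersection of the spherical curves $T$ and $\pm T$. In both cases there are only countably many possibilities for $t$.
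\end{proof}

Fix such a $v$. From now on $m$, $i_0$, $i_j$ refer to $w=v$. Take small closed round caps centered at $\pm v$ which miss the images of $\partial\Sigma$, the seam, and $P$. Their preimage consists of $m$ disks, each mapped diffeomorphically by $G$. Delete the interiors of these disks from $\Sigma$ to obtain a surface $\Sigma_0$. Then
\begin{equation}\label{eq:chi0}
\chi(\Sigma_0)=\chi(M)-q-m,
\end{equation}
and $\phi\colon\Sigma_0\to\R/2\pi\mathbf{Z}$ is strictly monotone along each of the $m$ new boundary circles.

Call $c$ a \emph{regular level} if it is a regular value of the restrictions of $\phi$ to $\Sigma_0\cap M_0$, to the part of $\Sigma_0$ in the collar, to the seam, and to $\partial\Sigma_0$. Almost every level is regular. Indeed, Sard's theorem applies on the curves, and on $M_0$, where $\phi$ is $\C^2$. At a critical point $(t,\lambda)$ in the collar we have $\lambda\theta=0$ by Lemma \ref{lem:jacobian}, so $G=B(t)$. By \eqref{eq:dG}, either $t$ is one of the countably many simple zeros of $\theta$, or else $G_t=B'(t)$, in which case the level is already critical on the outer boundary.

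A \emph{subdivision} is a finite set of regular levels which cuts $\R/2\pi\mathbf{Z}$ into closed intervals $J$ of length less than $\pi$, and meets the image of every component of $\partial\Sigma_0$. There are arbitrarily fine subdivisions, since by \eqref{eq:phi} $\phi$ is not constant on any such component. A \emph{strip} is a component $S$ of one of the sets $\phi^{-1}(J)$. It is a compact surface with piecewise $\C^1$ nonempty boundary, so $\chi(S)\leq1$, with equality only for disks.

The components of $S\cap\partial\Sigma_0$ are arcs, which we call the \emph{sides} of $S$. Let $n(S)$ be their number. A side is \emph{crossing} if $\phi$ maps its end points to different ends of $J$, and \emph{returning} otherwise. Following $\phi$ around $\partial S$ shows that the number of crossing sides is even. Further, the curves along which $\Sigma_0$ has been cut form a compact $1$-manifold with $\sum n(S)$ end points. Hence
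\begin{equation}\label{eq:strips}
2\chi(\Sigma_0)=\sum_S\big(2\chi(S)-n(S)\big).
\end{equation}

A \emph{horn} is a returning side which lies on the inner boundary and contains no zero of $x$. The following observation is our maximum principle for $\phi$.

\begin{lem}\label{lem:horn}
If all sides of a strip $S$ are horns, then $S$ has no sides and is not a disk.
\end{lem}
\begin{proof}
First we show that $\int_A\zeta\phi'\,ds>0$ for every horn $A$. Let $E:=(\cos\phi,\sin\phi,0)$ and $F:=v\times E$. Since $Y$ is orthogonal to $E+\zeta v$ and to its derivative, there is a $\C^1$ function $a$ on $A$ such that
$$
Y/x=v-\zeta E-aF,\qquad \zeta'=a\phi'.
$$
Then $(Y/x)'=-\mu F$, where $\mu:=a'+\zeta\phi'$. Thus
$$
G/x^2=(Y/x)\times(Y/x)'=\mu(E+\zeta v),
$$
which shows that $\mu>0$. Let $c$ be the level of the end points of $A$. We have
$$
\Big(\big(1-\cos(\phi-c)\big)a-\zeta\sin(\phi-c)\Big)'=\big(1-\cos(\phi-c)\big)\mu-\zeta\phi'.
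$$
Integration gives $\int_A\zeta\phi'\,ds=\int_A(1-\cos(\phi-c))\mu\,ds>0$, as claimed.

Now suppose that all sides of $S$ are horns. On these $s$ runs against the orientation of $\partial S$, and on the rest of $\partial S$ the longitude is locally constant. So Stokes' theorem and Lemma \ref{lem:jacobian} yield
$$
\sum_A\int_A\zeta\phi'\,ds=-\int_{\partial S}\zeta\,d\phi=\int_Sd\phi\wedge d\zeta\leq0.
$$
Hence $S$ has no sides, and the Jacobian of $G$ vanishes on $S$. If $S$ contained a point $(t,\lambda)$ of the collar, then $\lambda>0$ and so $\theta(t)=0$. Then $G$ would be constant on $\{t\}\times[0,1]$, and $S$ would reach the outer boundary. Thus $S$ lies in the interior of $M_0$.

Along $\partial S$ we have $K=0$ and $d\phi\neq0$. So $\ker d\nu=\ker d\phi$ is tangent to $\partial S$. Therefore $\nu$ is constant on each component of $\partial S$, and each component is planar. A compact surface with $K\leq0$ lies in the convex hull of its boundary. So if $S$ were a disk it would lie in a plane, which is impossible since $d\phi\neq0$ on $\partial S$.
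\end{proof}

\begin{lem}\label{lem:finite}
Each $\I_j$ is finite.
\end{lem}
\begin{proof}
For a strip $S$, let $H(S)$ be the number of its horns, and $R(S)$ be the number of its sides which contain a point of $Q$ or a zero of $x$. We claim that
$$
2\chi(S)-n(S)\leq R(S)-H(S).
$$
If $R(S)\geq1$ this follows from $n(S)\geq R(S)+H(S)$. If $R(S)=0$, then every returning side is a horn by \eqref{eq:phi}. So by Lemma \ref{lem:horn}, either $S$ has at least two crossing sides or $\chi(S)\leq0$, and the claim follows again. By \eqref{eq:strips}, the total number of horns is therefore bounded independently of the subdivision.

Suppose that $\I_j=\infty$. Then by \eqref{eq:phi} we can find as many disjoint arcs in $C_j$ as we like, on each of which $x\neq0$ and the maximum of a real lift of $\phi$ exceeds its values at both ends. For a fine enough subdivision each of these arcs contains a horn, namely the side through a maximum point. This is a contradiction.
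\end{proof}

\section{Mountain Passes and the Sides of a Strip}

By Lemma \ref{lem:finite} we may now choose switch points on the inner boundary as well. Call the longitudes of all special points of $\partial\Sigma$ and of the points of $P$ the \emph{special levels}. Fix a subdivision which avoids these levels, and has at most one of them in each interval $J$.

Let $S$ be a strip over $J$. Let $\phi_0$ be the special level in $J$, or any interior point of $J$ if there is none. By \eqref{eq:phi}, $\phi$ is weakly monotone on every boundary arc which has no special point in its interior. Hence each side $A$ of $S$ meets $\{\phi=\phi_0\}$ in a point or a closed interval $\alpha$, the \emph{core} of $A$, which contains all special points of $A$. If $\alpha$ is not a point, then $k\equiv0$ on it. So $G$ is constant on $\alpha$, and the number $e$ of switch points in $A$ is $0$ or $1$. Let $i$ be the number of zeros of $x$ in $A$, and define the \emph{weight} of $A$ by
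$$
\omega(A):=\begin{cases}e-i&\text{if $A$ lies on the outer boundary},\\ i-e&\text{if $A$ lies on the inner boundary},\\ 0&\text{otherwise}.\end{cases}
$$
Comparing the signs of $\phi'$ at the ends of $A$ shows that $A$ is crossing exactly when $\omega(A)$ is even. The aim of this section is to show:

\begin{prop}\label{prop:strip}
For every strip $S$,
$$
2\chi(S)\leq\sum_A\big(1+\omega(A)\big)-2\sum_{p\in P\cap S}b(p),
$$
where $A$ ranges over the sides of $S$.
\end{prop}

The main case is that in which $S$ meets $Q$, and we assume this in the next three lemmas. By Lemma \ref{lem:v}, $G$ then takes a single value $w_0$ on $S\cap Q$. Call a side \emph{central} if $G=w_0$ on its core. Central sides lie on $\partial\Sigma$, and every outer side with a special point is central. We perturb $w_0$ along its meridian by setting
$$
u_\pm:=w_0\pm\epsilon v,\qquad\epsilon>0.
$$

\begin{lem}\label{lem:signs}
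Let $A$ be a central side with core $\alpha$. Then $y:=\l Y,w_0\r$ vanishes on $\alpha$, and has constant nonzero signs $\sigma$, $\sigma'$ on the parts of $A$ before and after $\alpha$. These differ exactly when $e=1$. Let $x_0,\dots,x_i$ be the successive signs of $x$ on $A$. For small $\epsilon$, the zeros of $\l Y,u_\pm\r$ in $A$ are simple and interior, and its successive signs are, up to repetition,
\begin{equation}\label{eq:list}
\sigma,\ \pm x_0,\ \dots,\ \pm x_i,\ \sigma'.
\end{equation}
\end{lem}
\begin{proof}
On $\alpha$ we have $w_0=Y\times Y'$, so $y=y'=0$. As the zeros of $x$ are simple, $y/x\to0$ at the ends of $\alpha$. On $A\setminus\alpha$ we have $x\neq0$ and
$$
(y/x)'=\l Y\times Y',v\times w_0\r/x^2=\det(v,w_0,G)/x^2,
$$
which has the sign of $\phi-\phi_0\neq0$. So $y/x$ has the sign of $\phi-\phi_0$ after $\alpha$, and the opposite sign before $\alpha$. In both cases this is the sign of $\phi'$, wherever $\phi'\neq0$. By \eqref{eq:phi}, $y$ has the sign of $k$ at those points, which gives the claims about $\sigma$ and $\sigma'$. The rest follows because $\l Y,u_\pm\r$ equals $\pm\epsilon x$ on $\alpha$, and equals $x\,(y/x\pm\epsilon)$ on $A\setminus\alpha$, where $(y/x)'\neq0$.
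\end{proof}

For each small $\epsilon$, choose generic directions $w_\pm$ within distance $\epsilon$ of $u_\pm/\|u_\pm\|$. We take them so close that the last assertion of Lemma \ref{lem:signs} holds for $\l Y,w_\pm\r$ on all central sides. The meridian $\phi=\phi_0$ meets $G(\partial S)$ only in the finitely many images of the cores. So we may also require that $w_\pm$ and $u_\pm/\|u_\pm\|$ lie in the same component of $(J\times\R)\setminus G(\partial S)$, in the coordinates $(\phi,\zeta)$. Let $d_\pm$ be the number of points of $S$ where $G=w_\pm$. We estimate $d_++d_-$ from both sides.

\begin{lem}\label{lem:upper}
For small $\epsilon$,
$$
d_++d_-\leq\sum_{A\text{ not central}}\big(1+\omega(A)\big).
$$
\end{lem}
\begin{proof}
By Lemma \ref{lem:jacobian}, $-d_\pm$ is the winding number of $G(\partial S)$ about $w_\pm$ in the $(\phi,\zeta)$-plane, and hence about $u_\pm/\|u_\pm\|$. Compute it as an intersection number with the vertical ray going up from $u_+/\|u_+\|$, or down from $u_-/\|u_-\|$. These rays are disjoint and miss $w_0$. Central sides and returning sides contribute nothing. Every other side contributes $\pm1$ to at most one ray. So $d_++d_-$ is at most the number of crossing sides which are not central. Finally, a side which is not central has $\omega\geq-1$, and has $\omega\geq0$ if it is crossing.
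\end{proof}

\begin{lem}\label{lem:lower}
For small $\epsilon$,
$$
d_++d_-\geq\sum_{\substack{A\text{ central}\\ \text{outer}}}\big(1-\omega(A)\big)-\sum_{\substack{A\text{ central}\\ \text{inner}}}\big(1+\omega(A)\big)+2\sum_{p\in P\cap S}\big(b(p)+1\big).
$$
\end{lem}
\begin{proof}
Let $w$ stand for either of $w_\pm$, and $h:=h_{w_0}$. Add to $h_w$ a smooth function which is constant near each critical point and on each cone $\{r\leq2\}$, so that the sum $g$ has the same critical points as $h_w$, but distinct critical values. We take this perturbation to tend to $0$ in the $\C^1$ norm as $\epsilon\to0$. When evaluating $g$ or $h$, we regard outer sides as arcs of $\Gamma$. The argument has four parts.

(\emph{i}) \emph{Counting peaks.} Let $A$ be a central outer side with core $\alpha$. By a \emph{peak} of $A$ we mean an interior local maximum point of $g|_A$ which is not a highest point of $g|_A$. The interior local maxima correspond to the changes from $+$ to $-$ in \eqref{eq:list}, and they approach $\alpha$ as $\epsilon\to0$. The two lists \eqref{eq:list} together contain $i+1$ such changes if $\sigma=\sigma'$, $i$ if $(\sigma,\sigma')=(-,+)$, and $i+2$ if $(\sigma,\sigma')=(+,-)$. In the first two cases $h$ increases strictly from $\alpha$ to an end of $A$, so all these maxima are peaks. In the last case we lose one for each list. So for $w_+$ and $w_-$ together, $A$ has
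$$
i+1-e=1-\omega(A)
$$
peaks. Further, each peak $p$ is joined to a higher point by a subarc of $A$ on which $g\geq g(p)-o(1)$, as $\epsilon\to0$. In the first two cases take the subarc leading to the end just mentioned. In the last case take the subarc leading to the highest point, which approaches $\alpha$.

(\emph{ii}) \emph{Assigning passes to peaks.} If a peak $p$ is not a local maximum of $g$ on $M$, then it is a pass, and we set $p^*:=p$ and $U:=\{p\}$. Otherwise let $c$ be the infimum of the levels $c'<g(p)$ for which $p$ is the highest point of its component in $\{g>c'\}$. Let $U$ be the component of $\{g>c\}$ containing $p$. By (\emph{i}), the oscillation of $g$ on $U$ tends to $0$ with $\epsilon$. As the level drops below $c$, the set $U$ merges with a component containing a higher point. This happens at the unique critical point $p^*$ of level $c$, which lies in the closure of $U$.

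Since $\{g>c\}$ is locally disconnected at $p^*$, this point is an interior pass, a boundary pass which is a local minimum of $g|_\Gamma$, or a cone point. At a pass only two components merge, and the pass is assigned only to the lower of their two highest points. If $p^*=o_j$, then $U$ contains a sector $\{0<r\leq1,\ s\in L\}$, where $L\subset C_j$ is a component of $\{\l X_j,w\r>0\}$. In that case we assign $L$ to $p$. Different peaks with the same $p^*=o_j$ have disjoint sets $U$. Thus each peak is assigned a pass or an arc $L$, and for fixed $w$ no two peaks are assigned the same object.

(\emph{iii}) \emph{Locating the passes.} We claim that the following hold for small $\epsilon$. If $p^*$ is a pass, then the point of $\Sigma$ which corresponds to it by Lemma \ref{lem:height} lies in $S$, has $G=w$, and stays away from $P$. If $p^*$ is a cone point, then the closure of $L$ lies in the interior of a central inner side of $S$. It suffices to show that, given $\epsilon\to0$ and any sequence of peaks, these statements hold along a subsequence.

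The set $U$ contains every path which starts in $U$ and along which $g$ does not decrease. Since no link lies in a closed hemisphere, $h$ increases strictly along some ruling of each cone. As the oscillation of $g$ on $U$ tends to $0$, it follows that $U$ eventually contains no cone point. Then $g$ must increase with $r$ along every ruling of a tip which meets $U$. So pushing the punctured tips radially out to the circles $C_j$ retracts $U$ onto $U\cap M_0$, and the latter set is connected. Passing to a subsequence, its closure converges in the Hausdorff sense to a compact connected set $Z\subset M_0$. This set contains a point of the core $\alpha$ of a central outer side.

Next we check that for every $z\in Z$,
\begin{equation}\label{eq:Z}
\nu(z)=\pm w_0,\qquad\text{or}\qquad z\in\Gamma\ \text{ and }\ B(z)=\pm w_0.
\end{equation}
This is clear if $Z$ is a single point, since $B=w_0$ on $\alpha$. So assume that it is not. There is no vector $\xi$ at $z$ with $dh(\xi)>0$, where for $z\in\Gamma$ we admit only vectors with $\l\xi,\eta\r\geq0$. For otherwise the flow of a local extension of $\xi$ would raise $g$ by a fixed amount within $U$. This gives \eqref{eq:Z} for $z\notin\Gamma$, and shows that $\l T,w_0\r=0$ on $Z\cap\Gamma$. Suppose that \eqref{eq:Z} fails at $z\in\Gamma$. Then $Z$ lies in $\Gamma$ near $z$, and $z$ is a simple zero of $\l T,w_0\r$. So $z$ is isolated in $Z$, which is impossible.

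Since $\nu\neq-B$ on $\Gamma$, the two choices of sign in \eqref{eq:Z} define disjoint closed sets. So the plus sign holds throughout $Z$. Now $G$ maps each fiber $\Pi^{-1}(z)$ either to a point, or injectively onto an arc of length less than $\pi$. Hence for $z\in Z$ it omits $-w_0$ on this fiber, and takes the value $w_0$ on a nonempty connected subset. Thus the compact set
$$
\widetilde Z:=G^{-1}(w_0)\cap\Pi^{-1}(Z)
$$
maps onto $Z$ with connected fibers, and so is connected. It meets $\alpha$, and its longitude $\phi_0$ is interior to $J$. Therefore $S$ is a neighborhood of $\widetilde Z$ in $\Sigma$. Further $Z$ is disjoint from $P$, because $Z$ is connected and meets $\Gamma$, while a point of $P\cap Z$ would be isolated in $Z$.

The points of $\Sigma$ which correspond to the passes $p^*$ can accumulate only at points of $\Pi^{-1}(Z)$ where $G=\pm w_0$, that is, on $\widetilde Z$. This proves the claim for passes. The arcs $L$ lie in $U\cap C_j$, so a subsequence converges to a connected subset of $\widetilde Z\cap C_j$. Such a set lies in the core of a central inner side, which proves the claim for cone points.

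(\emph{iv}) \emph{The total.} Let $A$ be a central inner side. The arcs $L$ in $A$ correspond to maximal runs of plus signs in \eqref{eq:list} which contain neither the first nor the last entry. Each of $x_0,\dots,x_i$ gives a plus sign in exactly one of the two lists. If $e=1$, then one of these signs is adjacent to a positive first or last entry. So for $w_+$ and $w_-$ together there are at most $i+1-e=1+\omega(A)$ such arcs. By (\emph{ii}) and (\emph{iii}), the peaks which are not assigned an arc give distinct points counted by $d_++d_-$. Finally each $p\in P\cap S$ has $\nu(p)=w_0$. So each of $w_\pm$ has $b(p)+1$ preimages which converge to $p$ as $\epsilon\to0$. These lie in $S$, and by (\emph{iii}) they have not yet been counted.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strip}]
Let $W$ be the right hand side of the inequality. If $S$ meets $Q$, then Lemmas \ref{lem:upper} and \ref{lem:lower} give
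$$
W\geq2\,\#\{\text{central outer sides}\}+2\,\#(P\cap S)\geq2\geq2\chi(S).
$$
If $S$ does not meet $Q$, then $W=\sum(1+\omega(A))$. All terms are nonnegative, and only horns contribute $0$. The odd terms come from the crossing sides, so $W$ is even. Thus either $W\geq2$, or else $W=0$ and all sides are horns. In the latter case $\chi(S)\leq0$ by Lemma \ref{lem:horn}.
\end{proof}

\section{Proof of the Main Results}

We need Segre's theorem in the following form \cite{segre}, \cite[Thm.~1.2]{ghomi:tangent}: if a simple closed $\C^2$ immersed curve in $\S^2$ contains the origin in its convex hull, then its geodesic curvature has at least $4$ zeros. A small perturbation turns this into a statement about sign changes.

\begin{lem}\label{lem:segre}
If the link $X_j$ is simple, then $\I_j\geq4$.
\end{lem}
\begin{proof}
We may assume that $\I_j<\infty$. Let $\rho$ be a continuous function with $\rho k\geq0$ which vanishes exactly at the switch points. On an interval where $k\neq0$ the vectors $X_j(s)$ span $\R^3$. So there are smooth functions $\psi_1,\psi_2,\psi_3$, compactly supported in that interval, such that the vectors $\int\psi_\ell X_j\,ds$ are linearly independent. Consider the unit speed spherical arc with the same length and initial frame as $X_j$, and geodesic curvature $k+\delta\rho+\sum a_\ell\psi_\ell$. At $\delta=0$, $a=0$, the derivative of its final frame with respect to $a_\ell$ is the infinitesimal rotation with vector $\int\psi_\ell X_j\,ds$. So by the implicit function theorem, for small $\delta>0$ there are small $a_\ell$ for which the final and initial frames agree. The resulting closed $\C^2$ curve is $\C^1$-close to $X_j$. Hence it is simple and contains the origin in its convex hull. Its geodesic curvature has exactly $\I_j$ zeros, and Segre's theorem completes the proof.
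\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Every special point of $\partial\Sigma$ lies on exactly one side of one strip. So summing Proposition \ref{prop:strip} over all strips, and using \eqref{eq:chi0} and \eqref{eq:strips}, we obtain
$$
2\chi(M)-2q-2m\leq(\V-i_0)+\sum_{j=1}^q(i_j-\I_j)-2\sum_{p\in P}b(p).
$$
Add \eqref{eq:height}, with $w=v$. The numbers $m$, $i_0$ and $i_j$ cancel, and we are left with
$$
4\chi(M)\leq\V-\sum_{j=1}^q(\I_j-4)-2\sum_{p\in P}b(p).
$$
Since $P$ was an arbitrary finite set of branch points, \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\chi(M)=1$, and $\I_j\geq4$ for all $j$ by Lemma \ref{lem:segre}. So \eqref{eq:main} gives $\V\geq4$.
\end{proof}

\end{document}
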